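\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Polyhedral Horizons and the Kerr Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop quantum gravity pictures a horizon as a surface that is flat except at finitely many points. Krasnov bounded its angular momentum $J$ by its area $A$, assuming that $J$ is a sum of spins. He concluded that the Immirzi parameter is $1$ and that an extremal hole has one puncture. I drop this assumption, take $J$ to be a gravitational surface charge, and bound $\chi=8\pi G|J|/A$ using only stability and the dominant energy condition. Every convex horizon has $\chi\le 0.966\ldots$. Suppose instead that the curvature sits at $N$ conical points, each rounded off at $e^{-L}$ times the size of its flat neighbourhood. Then asymptotically $\chi\le\sqrt{N/2L}$ for $N\ll L$, and $\chi\le1-\kappa L/N$ for $N\gg L\gg1$, where $\kappa=4(4-\sqrt2)^2/9$. All three constants are optimal. Extremality therefore needs many punctures and a non-convex horizon, and it selects no value of the Immirzi parameter. The results are theorems about classical horizons with this geometry.
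\end{abstract}

\maketitle

A rapidly rotating black hole cannot be small. General relativity limits its angular momentum by $|J|\le A/8\pi G$, and the extreme Kerr solution reaches the limit. A theory that builds area out of quanta should say what becomes of this limit when the quanta are finite in number. Krasnov \cite{K} raised the question in loop quantum gravity. Assuming that $J$ is made of the spins of the flux lines crossing the horizon, he found $J<A/8\pi\gamma G$, where $\gamma$ is the Immirzi parameter. Comparison with Kerr gave $\gamma=1$, with a single puncture as the extremal state. Bojowald \cite{Boj} constructed an operator with essentially the assumed spectrum. Frodden, Perez, Pranzetti and R\"oken \cite{FPPR} gave a Chern--Simons model in which both conclusions disappear. There, as in the recent state counting of \cite{Nanda}, $J$ is a prescribed parameter.

On the classical side, the Kerr bound holds for stationary holes surrounded by matter \cite{HAC} and for stable axisymmetric horizons \cite{DR,JRD}. Booth and Fairhurst \cite{BF} had obtained it, with the same constant, for axisymmetric isolated horizons that embed in Euclidean space. Reiris and Gabach Clement \cite{RG} showed that axisymmetric horizons which nearly saturate it are close to extreme Kerr. To my knowledge, none of this work determines how fast a polyhedral horizon can rotate.

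In this paper I derive sharp bounds for such horizons without assuming any relation between $J$ and the spins. The bounds lie strictly below the Kerr value, and they show that horizons with few punctures are slow. As a byproduct, the constant of Booth and Fairhurst is replaced by the optimal one.

Recall that $n$ flux lines with spins $j_i$ give a surface the area \cite{Area}
\begin{equation}\label{area}
A=8\pi\gamma l_P^2\sum_{i=1}^n\sqrt{j_i(j_i+1)},\qquad l_P^2=G\hbar .
\end{equation}
For large spins a gauge invariant state is peaked on a convex polyhedron with one face per flux line, and Bianchi has proposed this polyhedron as the geometry of the horizon \cite{Poly}. Its surface is flat except at the vertices, of which there are at most $2n-4$. The Chern--Simons description \cite{ABCK,FPPR} also concentrates the curvature at points. I shall call these points punctures.

Next I recall the classical setting. Let $S$ be a marginally outer trapped sphere with metric $q$, Gauss curvature $K$ and rotation one-form $\omega$. Rescaling the null normals changes $\omega$ by an exact form. Suppose that $S$ is stably outermost, that the dominant energy condition holds and that the cosmological constant is non-negative. By Eq.~(9) of \cite{JRD}, the normals can then be scaled so that
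\begin{equation}\label{stab}
K+\operatorname{div}\omega-|\omega|^2\ge0 .
\end{equation}
I call any smooth pair $(q,\omega)$ on the sphere obeying (\ref{stab}) a {\it stable horizon}. Every such pair occurs in vacuum, as corner data of a characteristic initial value problem \cite{Rendall}.

A polyhedron has no axial Killing field, so $J$ must be defined. Like Korzy\'nski \cite{Kor}, I use the conformal structure, although the prescription is different. Choose any two points of $S$ as poles. On their complement
$$q=e^{2u}(dt^2+d\varphi^2),\qquad t\in\mathbb R,\quad \varphi\in\mathbb R/2\pi\mathbb Z .$$
Let a bar denote the average over $\varphi$, and put $\rho=e^{2\bar u}$, $y=\overline{\omega_t}$, $c=\overline{\omega_\varphi}$. The field $\xi=\rho e^{-2u}\partial_\varphi$ is smooth and divergence free. Its charge
\begin{equation}\label{J}
J=\frac1{8\pi G}\oint\omega(\xi)\,dA=\frac1{4G}\int\rho c\,dt
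\end{equation}
is therefore independent of the scaling of the normals. For an axisymmetric horizon with its usual poles, $\xi$ is the Killing field and $J$ is the Komar angular momentum. Reversing $\varphi$ if necessary, I take $J\ge0$. Jensen's inequality gives $A\ge2\pi\int\rho\,dt$, so
\begin{equation}\label{chi}
\chi:=\frac{8\pi GJ}{A}\le\frac{\int\rho c\,dt}{\int\rho\,dt}.
\end{equation}

The application to quantum geometry rests on two assumptions. One is that (\ref{stab}) holds. The other is that the conical points are rounded off at some small scale, in the following sense. A horizon has {\it $N$ punctures of depth $L$} if there are at most $N$ disjoint smooth closed discs $U_i$, missing the poles, with conformal coordinates $z_i:U_i\to\{|z|\le1\}$, such that $K=0$ outside the cores $\{|z_i|\le e^{-L}\}$. Nothing is assumed about the sign or the size of the curvature in the cores.

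Two constants are needed. The first is $\kappa=4(4-\sqrt2)^2/9\approx2.97$. For the second, let $Y(\eta)$ solve $Y'=\eta+\sqrt{\eta^2+Y^2}$ with $Y(0)=0$, and define $x_0$ and $\chi_c$ by
\begin{equation}\label{chic}
\chi_c=\frac{(1+x_0^2)^2}{4x_0},\qquad Y(\chi_c-x_0)=\frac{1-x_0^2}{2}.
\end{equation}
On $[0,1]$, $\eta^2+\eta^4/8$ is a subsolution of the equation for $Y$, and adding $\eta^8/800$ gives a supersolution. At $x_0=0.3114$ the left side of the second equation in (\ref{chic}) thus exceeds $0.45156$, while the right side is below $0.45152$. At $x_0=0.3115$ the left side is below $0.45117$ and the right side exceeds $0.45148$. I take the root in between, for which $0.9658<\chi_c<0.9661$.

\medskip\noindent{\bf Theorem.} {\it Consider a stable horizon with any choice of poles.

(a) If $K\ge0$, then $\chi\le\chi_c$.

(b) If it has $N$ punctures of depth $L$, then
$$\chi\le e^{7/L}\,\sigma\Big(\frac1{\sqrt2}+\sigma\Big),\qquad \sigma=\sqrt{\frac NL}+\frac5L .$$

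(c) For each $\kappa'<\kappa$ there is an $L_0$ such that, if it has $N$ punctures of depth $L$ with $L\ge L_0$ and $N\ge L_0L$, then
$$\chi\le1-\kappa'\,\frac LN .$$

(d) The constants are optimal. The value $\chi_c$ is approached by convex axisymmetric horizons, and also by convex punctured ones. Let $\chi_*(\nu)$ be the lower limit, as $L\to\infty$, of the supremum of $\chi$ over horizons with $\lfloor\nu L\rfloor$ punctures of depth $L$. Then $\chi_*(\nu)\sim\sqrt{\nu/2}$ as $\nu\to0$, and $1-\chi_*(\nu)\sim\kappa/\nu$ as $\nu\to\infty$.}
\medskip

The proof starts by averaging (\ref{stab}). Until further notice, norms and derivatives refer to the flat cylinder, and $\iint$ denotes the integral with measure $dt\,d\varphi$. Since $K\,dA=-\Delta u\,dt\,d\varphi$, stability says that
$$\mu:=-\Delta u+\operatorname{div}\omega-|\omega|^2\ge0 .$$
Put $p=\bar u'-y$ and $m=\overline{|\omega|^2+\mu}$. Then
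\begin{equation}\label{ode}
p'=-m,\qquad m\ge y^2+c^2,\qquad\rho'=2(p+y)\rho .
\end{equation}
Smoothness at the poles gives $p(\mp\infty)=\pm1$ and exponential decay of $\rho$. Hence $|p|\le1$ and $\int m\,dt=2$.

Let $x$ be a continuous, odd, increasing function of $p\in[-1,1]$ with $x(1)=F$. Suppose that $h=dp/dx$ is positive and continuous for $|p|<1$. On the interval $I=\{t:|p|<1\}$, Eq.~(\ref{ode}) gives
$$(F-c)\rho-\tfrac12(x\rho)'=\rho E,\qquad E=F-c+\frac m{2h}-x(p+y).$$
Outside $I$ we have $m=y=c=0$ and $xp=F$, so the left side vanishes. Integrating,
\begin{equation}\label{id}
\int(F-c)\rho\,dt=\int_I\rho E\,dt .
\end{equation}
Parts (a) and (c) come from two choices of $x$.

Let us prove (a). If $K\ge0$, then $\bar u$ is concave with limiting slopes $\pm1$, so $|p+y|\le1$. Take $F=\chi_c$, put $\eta=\chi_c-x$, and define $x(p)$ by
$$p=\frac{2\chi_cx}{1+x^2}\quad(0\le x\le x_0),\qquad p=1-Y(\eta)\quad(x_0\le x\le\chi_c),$$
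extended as an odd function. By (\ref{chic}), both formulas give $p=(1+x_0^2)/2$ at $x_0$. In the second range, $h=Y'$ is the positive root of
\begin{equation}\label{quad}
h^2-2\eta h-Y^2=0 .
\end{equation}
The first formula gives $h=Y/x_0$ at $x_0$. This also solves (\ref{quad}), because $2\eta=(1-x_0^2)^2/2x_0$ there. So $h$ is continuous.

Since $m\ge y^2+c^2$ and $c^2/2h-c\ge-h/2$, we have
$$E\ge E_0(y):=\chi_c-\frac h2+\frac{y^2}{2h}-x(p+y).$$
By symmetry it suffices to consider $x\ge0$. In the first range $h=2\chi_c(1-x^2)/(1+x^2)^2$, and $E_0=(y-hx)^2/2h\ge0$. In the second range $y\le1-p=Y$, and $E_0(Y)=0$ by (\ref{quad}). As $E_0$ decreases for $y\le hx$, it remains to check that $Y\le hx$. The function $Y$ is convex and vanishes at $0$, so $Y/\eta$ increases with $\eta$. Hence so does $Y/h=Y/(\eta+\sqrt{\eta^2+Y^2})$, and therefore $Y/h\le x_0\le x$. Thus $E\ge0$, and (a) follows from (\ref{id}) and (\ref{chi}).

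Only the condition $|\bar u'|\le1$ was used. So (a) also covers every horizon that embeds in Euclidean space as a surface of revolution, which is the class treated in \cite{BF}.

To treat punctures I use the fact that a small core has small capacity, which is familiar from the theory of perforated domains \cite{Holes}. Let $\beta=\min\{1,L^{-1}\log|z_i|^{-1}\}$ on each $U_i$, and $\beta=0$ elsewhere. Then $\beta=1$ wherever $K\ne0$, and
\begin{equation}\label{beta}
\iint|d\beta|^2\le\frac{2\pi N}L,\qquad\bar\beta\le\frac{3.1}L,\qquad\overline{\beta^2}\le\frac{11}{L^2}.
\end{equation}
The first bound follows from conformal invariance. For the other two, I claim that the sets $\{|z_i|\le r\}$ together cover at most a fraction $8r$ of any circle $t=\text{const}$. We may assume $r\le1/8$. Lift the inverse of $z_i$ to a univalent map into the plane $t+i\varphi$, and let $d$ be the modulus of its derivative at $0$. By Koebe's theorems \cite{Duren}, its image contains the disc of radius $d/4$ about the image of $0$. The image of $\{|z|\le r\}$ lies in the concentric disc of radius $dr/(1-r)^2\le64dr/49$. A line meeting the smaller disc meets it in length at most $128dr/49$, and meets the larger one in length at least $2d(1/16-64/2401)^{1/2}>d/3$. The ratio is less than $8r$, and summing over the disjoint discs proves the claim.

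Thus $L\beta>s$ on at most a fraction $\min(1,8e^{-s})$ of each circle. Integration in $s$ gives $L\bar\beta\le1+\log8$ and $L^2\overline{\beta^2}\le(\log8)^2+2\log8+2$, which proves (\ref{beta}).

Now I prove (b). Put $\alpha=1-\beta$, multiply (\ref{stab}) by $\alpha^2$ and integrate by parts, as in \cite{JRD}. Because $K\alpha^2=0$, the form $\omega_1=\alpha\omega+d\alpha$ obeys
\begin{equation}\label{cap}
\iint|\omega_1|^2\le\iint|d\alpha|^2\le\frac{2\pi N}L .
\end{equation}
Average the identity $\omega-d\beta=\omega_1+\beta\omega$ over $\varphi$, and let $\|\cdot\|$ be the norm of $L^2(dt)$. The average of $\omega_1$ has norm at most $\sqrt{N/L}$. That of $\beta\omega$ has squared norm at most $\int\overline{\beta^2}\,m\,dt\le22/L^2$. With $v=y-\bar\beta'$ we get $\|v\|\le\sigma$ and $\|c\|\le\sigma$.

Let $\hat\rho=\rho e^{-2\bar\beta}$, so that $|\hat\rho'|\le2\hat\rho+2|v|\hat\rho$. Put $a=\int\hat\rho\,dt$, and let $t_0$ divide this integral in half. For $t\le t_0$,
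$$\hat\rho(t)\le2\int_{-\infty}^t\hat\rho+2\int_{-\infty}^{t_0}|v|\hat\rho .$$
Multiply by $\hat\rho(t)$, integrate over $t\le t_0$, and add the analogous estimate for $t\ge t_0$. The result is $\|\hat\rho\|^2\le a^2/2+a\sigma\|\hat\rho\|$, whence $\|\hat\rho\|\le a(1/\sqrt2+\sigma)$. Finally $\int\rho c\le e^{7/L}\|\hat\rho\|\,\|c\|$ and $a\le\int\rho$. This proves (b).

For (c), take $F=1$ and
$$p=\frac{2x}{1+x^2},\qquad h=\frac{2(1-x^2)}{(1+x^2)^2},\qquad\omega_*=h\,(x\,dt+d\varphi),\qquad W=\frac\rho{2h}.$$
Since $1-xp=h(1+x^2)/2$, we have $2hE=\overline{|\omega-\omega_*|^2+\mu}$. Scale the metric so that $\int\rho\,dt=4$. Then (\ref{id}) and (\ref{chi}) give
\begin{equation}\label{D}
1-\chi\ \ge\ D:=1-\frac14\int\rho c\,dt=\frac1{8\pi}\iint_{t\in I}W\big(|\omega-\omega_*|^2+\mu\big).
\end{equation}
In axisymmetry this reproduces the inequality of \cite{DR,JRD}; what I need is the remainder. It vanishes for the extreme Kerr horizon, on which $\omega=\omega_*$, $\mu=0$ and
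\begin{equation}\label{kerr}
\begin{gathered}
x'=-\frac{2(1-x^2)}{1+x^2},\qquad\rho=\frac{4(1-x^2)}{1+x^2},\qquad W=1+x^2,\\
K\,dA=\frac{4(1-3x^2)}{(1+x^2)^3}\,|dx|\,d\varphi,\qquad\int\rho h\,dt=4 .
\end{gathered}
\end{equation}

Suppose that (c) fails. Then there is a sequence of horizons with $L\to\infty$ and $D\le\kappa'L/N\to0$. I first show that their averages converge to (\ref{kerr}), a version of the compactness theorem of \cite{RG}. Translate $t$ so that $\rho$ is largest at $0$. By (\ref{ode}),
$$|\log\rho(t)-\log\rho(s)|\le2|t-s|+2\sqrt2\,|t-s|^{1/2}.$$
As $\int\rho=4$, this bounds $\rho(0)$ from above. The Cauchy--Schwarz inequality $16(1-D)^2\le\|\rho\|^2\|c\|^2\le8\rho(0)$ bounds it from below. Along a subsequence, $\log\rho$ therefore converges locally uniformly and $p(0)$ converges.

Now $W\ge\rho/4$ on $I$, while $\omega$, $\omega_*$ and $\mu$ vanish outside $I$. So (\ref{D}) shows that $|\omega-\omega_*|^2+\mu\to0$ in $L^1_{\rm loc}$. It follows that $y-hx\to0$ and $p'+h^2(1+x^2)\to0$ in $L^1_{\rm loc}$. Here
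$$h^2(1+x^2)=2(1-p^2)+2(1-p^2)^{3/2}$$
is a Lipschitz function of $p$, so $p$ converges locally uniformly by Gronwall's inequality. The limit obeys the equation for $x'$ in (\ref{kerr}), and $\rho'/\rho=2(p+hx)=8x/(1+x^2)^2$. The maximum of $\rho$ at $0$ forces $x(0)=0$. The limit of $\rho$ is thus $C_0$ times its Kerr value, for some constant $C_0$. Moreover
$$\int_{|t|>T}\rho|c|\,dt\le\|\rho\|\,\big(2-p(-T)+p(T)\big)^{1/2},$$
which is small in the limit when $T$ is large. Hence $4=\lim\int\rho c=4C_0$, and $C_0=1$.

Next I show that the punctures keep $D$ from being too small. Fix a smooth, compactly supported $b(t)$ with $b^2\le1+x^2$, where $x$ is the Kerr profile. Since $\beta=1$ on the support of $K$, the definition of $\mu$ gives
\begin{align*}
\oint bK\,dA={}&\iint b\beta\,(|\omega|^2+\mu)-\iint(hx)'\,b\beta\\
&+\iint\beta\,(\omega-\omega_*)\cdot db+\iint b\,(\omega-\omega_*)\cdot d\beta .
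\end{align*}
The first three terms tend to zero. For the first, use $|\omega|^2\le2|\omega_*|^2+2|\omega-\omega_*|^2$ and $\sup\bar\beta\to0$. For the second, $h$ is bounded below on the support of $b$, so $|(hx)'|$ is at most a constant times $m$ there, and $\int m=2$. For the third, $\omega-\omega_*\to0$ in $L^2_{\rm loc}$.

Since $b^2\le(1+o(1))W$, Eqs.~(\ref{D}) and (\ref{beta}) bound the last term by
$$(1+o(1))\,(8\pi D)^{1/2}(2\pi N/L)^{1/2}\le(1+o(1))\,4\pi\sqrt{\kappa'} .$$
The left side equals $-2\pi\int b''\bar u\,dt$ and converges to its Kerr value. Taking the supremum over $b$, we find that on the Kerr horizon $\oint\sqrt W|K|\,dA\le4\pi\sqrt{\kappa'}$. But
\begin{equation}\label{kappa}
\oint\sqrt W\,|K|\,dA=8\pi\int_{-1}^1\frac{|1-3x^2|}{(1+x^2)^{5/2}}\,dx=\frac{8\pi(4-\sqrt2)}3=4\pi\sqrt\kappa ,
\end{equation}
because $x(1-x^2/3)(1+x^2)^{-3/2}$ is a primitive of $(1-3x^2)(1+x^2)^{-5/2}$. This contradiction proves (c).

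It remains to construct the horizons required for (d). From now on norms and derivatives refer to a smooth metric $q_0$ on the sphere.

\medskip\noindent{\bf Lemma.} {\it Let $q_0$ and $\omega_0$ be smooth and axisymmetric. Let $P>0$ be smooth, with $\oint P\,dA_0=\nu$ and $2\pi P+K_0>0$. Suppose that everywhere
\begin{equation}\label{eff}
\frac{K_0}{1+K_0/2\pi P}+\operatorname{div}\omega_0-|\omega_0|^2>0 .
\end{equation}
Then for all large $L$ there is a stable horizon with $\lfloor\nu L\rfloor$ punctures of depth $L$, and its $J$ and $A$ tend to those of $(q_0,\omega_0)$. It is convex if $K_0\ge0$.}
\medskip

To prove this, put $N=\lfloor\nu L\rfloor$. Divide the sphere into $N$ cells of equal measure $P\,dA_0$, each of diameter $O(N^{-1/2})$ and each containing a ball of radius comparable to $N^{-1/2}$. Such partitions exist by \cite{GL}. In each cell choose a disc $U_i$ of comparable radius, missing the poles, that is round for a fixed round metric conformal to $q_0$. Write its M\"obius coordinate as $z_i=e^{-s+i\theta}$. The total curvature $\delta_i$ of the cell obeys $L\delta_i=K_0/P+o(1)$, uniformly.

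Take a smooth $g\ge0$ supported in $(0,1)$ with unit integral. Let $\mathcal K$ be the density equal to $\delta_i\,g(s-L)\,ds\,d\theta/2\pi$ on $U_i$ and zero elsewhere. As $\sum\delta_i=4\pi$, there is a $w$ of zero mean with $-\Delta w\,dA_0=\mathcal K-K_0\,dA_0$. The metric $q=e^{2w}q_0$ has $K\,dA=\mathcal K$, so it has $N$ punctures of depth $L$.

Fix $\epsilon>0$ so small that $1+(1+\epsilon)K_0/2\pi P>0$, and that (\ref{eff}) still holds with its first term replaced by
$$K_\epsilon=\frac{K_0}{1+(1+\epsilon)K_0/2\pi P}.$$
On $U_i$ solve
$$\Phi'(s)=\frac{1+\epsilon}{2\pi}\,\Phi^2-\delta_i\,g(s-L),\qquad\Phi=0\ \text{ for }s\ge L+1 .$$
Then $\Phi(L)=\delta_i+O(L^{-2})$, and for $0\le s\le L$,
$$\Phi(s)=\frac{\Phi(L)}{1+(1+\epsilon)(L-s)\Phi(L)/2\pi}.$$
So $\Phi=O(1/L)$, and $L\Phi(1)=K_\epsilon/P+o(1)$. Let $\psi(s)$ be a smooth cutoff, equal to $0$ near $s=0$ and to $1$ for $s\ge1$. Define $\tau=\psi\Phi\,ds/2\pi$ on the discs and $\tau=0$ elsewhere. This form is smooth and exact. Define $R$ by
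$$R\,dA_0=\mathcal K+\big(\operatorname{div}\tau-(1+\epsilon)|\tau|^2\big)dA_0 .$$
The right side is conformally invariant and can be computed in the coordinates $(s,\theta)$. By the equation for $\Phi$, it is supported in the shells $0\le s\le1$. There $R$ is uniformly bounded, and its integral over one shell is $\Phi(1)+O(L^{-2})$. Hence $R\to K_\epsilon$ weakly.

Let $0\le B\le1$ be smooth, equal to $1$ where $s\ge\frac14\log L$, and supported where $s\ge\frac14\log L-1$. The area of its support tends to zero, and $|\tau|=O(L^{-1/4})$ wherever $B<1$. With $M=\sup|\omega_0|^2/\epsilon$, solve
$$\Delta f=K_\epsilon-R+MB-\text{const},$$
where the constant, fixed by solvability, tends to zero. The right side is bounded and tends weakly to zero. By the $W^{2,4}$ estimate and compactness, $df\to0$ uniformly. For $\omega=\omega_0+df+\tau$, Young's inequality then gives
$$|\omega|^2\le|\omega_0|^2+(1+\epsilon)|\tau|^2+MB+o(1).$$
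Consequently
$$\mathcal K+(\operatorname{div}\omega-|\omega|^2)\,dA_0\ \ge\ \big(K_\epsilon+\operatorname{div}\omega_0-|\omega_0|^2-o(1)\big)dA_0>0 .$$
By conformal invariance, this is (\ref{stab}) for $(q,\omega)$.

Finally, write $w$ by means of the logarithmic Green function. Each core contributes $O((L+\log N)/N)=O(1)$ at any point. Only boundedly many cells lie within a few cell diameters of that point, and the others contribute a bounded Riemann sum. So $w$ is uniformly bounded. Also $w\to0$ in $L^1$, because $\mathcal K\to K_0\,dA_0$ weakly with bounded total variation. The function $c(t)$ is unchanged, since $\omega-\omega_0$ is exact. Dominated convergence gives the limits of $A$ and $J$, and the lemma is proved.

Let us apply it three times. For small $\nu$, take $q_0$ to be a spheroid and put
$$P=\frac{\nu K_0}{4\pi},\qquad\omega_0=\lambda\sqrt\nu\,\rho\,d\varphi+\nu\,df,$$
with $f$ axisymmetric. The left side of (\ref{eff}) is $\nu(K_0/2+\Delta f-\lambda^2|\xi|^2)+O(\nu^2)$. The bracket can be made a positive constant if $\lambda^2\oint|\xi|^2dA_0<2\pi$, and $\chi=\lambda\sqrt\nu\oint|\xi|^2dA_0/A$. As the spheroid flattens to a doubled unit disc, $\oint|\xi|^2dA_0\to\pi$ and $A\to2\pi$. So $\chi/\sqrt\nu$ comes arbitrarily close to $1/\sqrt2$, matching (b).

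For large $\nu$, take $q_0$ to be the Kerr horizon (\ref{kerr}), on which $\omega_*=h\,d\varphi-\frac12d\log W$. Put
$$P=\nu P_1,\qquad\omega_0=\omega_*+\nu^{-1}(df-\lambda h\,d\varphi),$$
where $P_1$ and $f$ are axisymmetric and $\oint P_1\,dA_0=1$. Then $\chi=1-\lambda/\nu$, and the left side of (\ref{eff}) is
$$\frac1\nu\Big(W^{-1}\operatorname{div}(W\,df)+2\lambda|h\,d\varphi|^2-\frac{K_0^2}{2\pi P_1}\Big)+O(\nu^{-2}).$$
Since $\oint W|h\,d\varphi|^2dA_0=4\pi$, the bracket can be made positive if $16\pi^2\lambda>\oint WK_0^2P_1^{-1}dA_0$. Choose $P_1$ proportional to $(WK_0^2+\epsilon)^{1/2}$ and let $\epsilon\to0$. By (\ref{kappa}), every $\lambda>\kappa$ is allowed, matching (c).

For the convex case, return to the function $x(p)$ used for (a). Set $c=h$, with $y=hx$ for $|x|\le x_0$ and $y=\operatorname{sgn}(x)\,Y(\chi_c-|x|)$ otherwise. Solve $p'=-y^2-c^2$ with $p(0)=0$, and then $u'=p+y$. These axisymmetric data have $\mu=0$ and $E=0$, so $\chi=\chi_c$. For $|x|\le x_0$ we have $u'=4\chi_cx/(1+x^2)^2$, which increases with $x$ because $x_0<1/\sqrt3$. Elsewhere $u'=\pm1$. The surface is therefore convex, with flat polar caps.

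To smooth it, first replace $\omega$ by zero for $|t|>T$. The function $y$ jumps upward at both ends, so $\mu\ge0$ as a measure. Then mollify $u$, $y$ and $c$ in $t$. This preserves $K\ge0$ and, by Jensen's inequality, $\mu\ge0$. Finally take a convex combination with a small multiple of the round data $u=-\log\cosh t$, $\omega=0$. Both inequalities become strict, and the total change in $\chi$ is as small as we wish. The lemma now applies with $P$ a large constant. This completes the proof of the theorem.

I close with three remarks.

(i) The theorem can be stated in terms of spins. Let a vertex with cone angle $\theta_0$ have a conical neighbourhood of radius $r_1$, and round it off symmetrically at radius $r_0$. Its depth is $L=(2\pi/\theta_0)\log(r_1/r_0)$. Testing (\ref{stab}) with the cutoff $\beta$ of this one disc gives $\theta_0\le2\pi(1+1/L)$, so $L\ge\log(r_1/r_0)-1$.

Consider then a polyhedral horizon with $n$ faces of large spin $j$. Suppose that its vertices have disjoint conical neighbourhoods of radius comparable to $\sqrt j\,l_P$, missing the poles, and are rounded off at the Planck length. We may take $N=2n$ and $L=\frac12\log j-O(1)$. With (\ref{area}), parts (b) and (c) become
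\begin{align*}
|J|&\le(1+o(1))\,\frac A{8\pi G}\sqrt{\frac{2n}{\log j}}&&(n\ll\log j),\\
|J|&\le\frac A{8\pi G}-\Big(\frac\kappa4-o(1)\Big)\gamma\hbar\,j\log j&&(n\gg\log j).
\end{align*}
These replace the bound $A/8\pi\gamma G$ of \cite{K}. To reach any fixed fraction of the Kerr value, such a horizon needs at least of order $\log(A/l_P^2)$ flux lines. Concentrating the area in a few large spins suppresses the rotation.

(ii) The Immirzi parameter appears only in the correction, so the Kerr limit does not conflict with the value of $\gamma$ obtained from the entropy \cite{ABCK}. This agrees with the conclusion of \cite{FPPR}. Part (a), however, is a real restriction on the polyhedral picture. A convex polyhedron, however many faces it has, stays about $3.4\%$ below the Kerr bound. The Euclidean reconstruction of the horizon, whose physical status was questioned in \cite{Perez}, therefore cannot describe stable holes closer to extremality.

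(iii) These are not operator inequalities, and they do not contradict the spectrum in \cite{Boj}, which belongs to a differently defined quantity. Whether (\ref{stab}) holds in a semiclassical state of the full theory remains open, as does the exact bound for $N$ comparable to $L$. The sharp constants refer to the definition (\ref{J}). Away from axisymmetry the orbits of $\xi$ can have periods longer than $2\pi$, and other definitions of $J$ are possible. The suppression of rotation does not depend on this choice. For any divergence free field $\zeta$, the identity $\omega-d\beta=\omega_1+\beta\omega$, together with (\ref{cap}) and $\oint|\omega|^2dA\le4\pi$, gives
$$\Big|\oint\omega(\zeta)\,dA\Big|\le\Big(\frac{2\pi N}L\oint|\zeta|^2dA\Big)^{1/2}+\Big(4\pi\oint\beta^2|\zeta|^2dA\Big)^{1/2},$$
with norms taken in $q$. When the vertices of a fixed polyhedron are made sharp, both terms tend to zero for uniformly bounded $\zeta$. In this limit a stable polyhedral horizon cannot rotate at all.

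\end{document}
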